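\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}

\begin{document}

\title[A question of T\'afula]{A question of T\'afula on bounded representation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $h\ge2$, let $b_1,\dots,b_h$ be positive integers without common factor. A set $\A$ of non-negative integers is a bounded basis if the number of solutions of
$$n=b_1a_1+\cdots+b_ha_h,\qquad a_i\in\A,$$
is bounded, and is positive for all large $n$. We prove that there is a bounded basis defined by a finite-state rule in some mixed radix if and only if, for some prime $p$, the $p$-adic valuations of the $b_i$ tile a finite cyclic group. The radix and the rule may change arbitrarily from one digit to the next. The condition was shown to be sufficient by T\'afula, who asked whether it can be weakened. We also prove that it can be weakened, to distinctness of the valuations, if one works in cyclic groups or asks only for a bounded mean square.
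\end{abstract}

\maketitle

\section{Introduction}

Let $\N=\{0,1,2,\dots\}$, and let $L=b_1x_1+\cdots+b_hx_h$ be a linear form in $h\ge 2$ variables, with positive integer coefficients and $\gcd(b_1,\dots,b_h)=1$. The representation function of $\A\subseteq\N$ is
$$r_L(n,\A)=\#\{a\in\A^h\mid L(a)=n\}.$$
We call $\A$ a \emph{basis} for $L$ if $r_L(n,\A)>0$ for all large $n$, and a \emph{bounded basis} if moreover $r_L(n,\A)$ is bounded. The main open problem of the subject goes back to \cite{ET}.

\smallskip
\textbf{Conjecture} (Erd\H os and Tur\'an): The form $x_1+x_2$ has no bounded basis.
\smallskip

Other forms behave differently.

\smallskip
\textbf{Example of Moser} \cite{Moser}: Let $\A$ consist of the integers whose base $k$ digits vanish in all odd positions. Then each $n\in\N$ has exactly one representation by $x_1+kx_2$.
\smallskip

S\'ark\"ozy and S\'os \cite{SS} asked which forms admit an eventually constant representation function. Cilleruelo and Ru\'e \cite{CR} settled the case $h=2$. Li and Ma \cite{LM} and Ru\'e and Spiegel \cite{RS} excluded large families with $h\geq3$, and Kiss and S\'andor \cite{KS} classified the case $r_L\equiv1$. These arguments start from the exact values of $r_L$, and do not apply when $r_L$ is only bounded.

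The bounded problem was recently taken up by T\'afula \cite{Taf}. Let $v_p$ be the $p$-adic valuation. We say that $L$ \emph{tiles at} the prime $p$ if there are $H\ge1$ and $T\subseteq\Z/H\Z$ such that the $h$ translates $v_p(b_i)+T$ form a partition of $\Z/H\Z$.

\smallskip
\textbf{Theorem} (T\'afula \cite[Theorem 1.2]{Taf}): If $L$ tiles at a prime $p$, then $L$ has a bounded basis. It can be taken to be a finite union of sets $c+d\mathcal D$, where $c\ge 0$ and $d\ge 1$ are integers and $\mathcal D$ consists of the integers whose nonzero base $p$ digits lie in positions belonging to $T$ modulo $H$.
\smallskip

This covers all binary forms except $x_1+x_2$. He then raised the following question \cite[Problem 1.4]{Taf}, and singled out the coefficients $(1,1,2)$ and $(1,2,5)$.

\smallskip
\textbf{Question}: Can the tiling hypothesis be weakened? Which forms have a bounded basis?
\smallskip

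The sets constructed in \cite{Moser,KS,Taf} are all defined by conditions on digits. We answer the question for every construction of this kind, in the following sense.

\begin{definition}
The \emph{sections} of $\A$ modulo $q$ are the sets
$$\A[q,c]=\{m\in\N\mid c+qm\in\A\},\qquad 0\le c<q.$$
We say that $\A$ has \emph{finite memory} if there are positive integers $q_1<q_2<\cdots$ with $q_j\mid q_{j+1}$ such that the number of distinct sections modulo $q_j$ is bounded. We say that $\A$ is \emph{$k$-automatic} if it has only finitely many sections modulo all the powers of $k$ together (see \cite{AS}).
\end{definition}

Finite memory means that membership can be decided by reading the digits in some mixed radix and keeping boundedly many states. The radices need not be bounded, and the rule may be chosen freely at each digit. So the class contains all automatic sets, and all sets obtained by restricting each digit to an arbitrary subset. Our main result is the following.

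\begin{theorem}\label{main}
The form $L$ has a bounded basis with finite memory if and only if $L$ tiles at some prime.
\end{theorem}

For automatic sets, boundedness fails by a power, even on average.

\begin{theorem}\label{auto}
Let $\A$ be a $k$-automatic basis for $L$. If $k$ has a prime divisor at which $L$ does not tile, then there is $\delta>0$ such that
$$\sum_{n\le x}r_L(n,\A)^2\ge x^{1+\delta}\quad\text{for all large }x.$$
\end{theorem}

Thus the analogue of the Erd\H os--Tur\'an conjecture holds for sets with finite memory whenever every prime gives two of the coefficients the same valuation. This includes both of T\'afula's examples, and all forms with $h\ge3$ pairwise coprime coefficients. It also holds for $x_1+2x_2+8x_3$. Indeed, tiling at $p$ forces $\sum z^{v_p(b_i)}$ to vanish at a root of unity, and $1+z+z^3$ has no zero on the unit circle.

In the other direction, Ruzsa \cite{Ruzsa} proved that $x_1+x_2$ has a basis with bounded mean square, by way of bounded bases of cyclic groups. For these two weaker properties, tiling is not needed.

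\begin{theorem}\label{just}
Assume that $v_p(b_1),\dots,v_p(b_h)$ are pairwise distinct for some prime $p$.
\begin{enumerate}
\item There is a constant $C$ such that every cyclic group $\Z/N\Z$ contains a set $S$ with $1\le r_L(n,S)\le C$ for all $n\in\Z/N\Z$.
\item There is a basis $\A\subseteq\N$ for $L$ with $\sum_{n\le x}r_L(n,\A)^2=O(x)$.
\end{enumerate}
\end{theorem}

For example, $x_1+2x_2+8x_3$ has a basis with bounded mean square, but no such basis is automatic.

The Erd\H os--Tur\'an conjecture and T\'afula's question remain open for arbitrary sets. The new part of Theorem \ref{main} is the necessity. Its main ingredients are a pumping argument, which makes the rule periodic, and a result on zeros of Fourier transforms along arithmetic progressions (Proposition \ref{key}).

\section{The idea of proof: Translation of the problem into digit graphs}

Throughout, $B=b_1+\cdots+b_h$ and $\e(x)=\exp(2\pi \mathrm ix)$.

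A \emph{digit graph} in base $k\ge2$ is a finite directed graph, with loops and multiple edges allowed, whose edges carry labels in $\{0,\dots,k-1\}$. The edges leaving a given vertex must have distinct labels. The \emph{value} of a path with labels $d_0,\dots,d_{t-1}$ is $\sum d_jk^j$. A path of given length is determined by its value and its first vertex. The \emph{growth rate} $\lambda$ of the graph is the spectral radius of its adjacency matrix. It is the maximum of the growth rates of the strongly connected components.

Suppose that the graph is strongly connected, and fix a vertex $o$. Let $D_t$ be the set of values of the paths of length $t$ from $o$ to $o$. Then
\begin{equation}\label{concat}
D_t\subseteq[0,k^t),\qquad D_t+k^tD_{t'}\subseteq D_{t+t'}.
\end{equation}
If $t_0\geq 1$ and $D_{t_0}\ne\varnothing$, the Perron--Frobenius theorem (see \cite[Chapter 4]{LindMarcus}) gives $c_0>0$ such that
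\begin{equation}\label{PF}
|D_t|\ge c_0\lambda^t\quad\text{whenever }t_0\mid t.
\end{equation}
We call the graph \emph{admissible} if it is strongly connected, $\lambda^h\ge k$, and, for some vertex $o$, the form $L$ is injective on $D_t^h$ for every $t$.

\begin{lemma}\label{pump}
If $L$ has a bounded basis with finite memory, then there is an admissible digit graph in some base.
\end{lemma}

\begin{proof}
Let $\A$ be such a basis, with $r_L(n,\A)\le g$ for all $n$ and $r_L(n,\A)\ge1$ for $n\ge n_0$. Passing to a subsequence, assume that $\A$ has exactly $W$ sections $\A_{j,1},\dots,\A_{j,W}$ modulo each $q_j$. Define $\omega_j(c)$ by $\A[q_j,c]=\A_{j,\omega_j(c)}$.

Consider any map $\omega:\{0,\dots,q-1\}\to\{1,\dots,W\}$. For $0\le c<q$, let $u_\omega(c)$ be the row vector, indexed by $\mathbf w\in\{1,\dots,W\}^h$ and $0\le\gamma<B$, with entries
$$\#\{x\in\{0,\dots,q-1\}^h\mid \omega(x_i)=w_i\ \text{for all }i,\ L(x)=c+\gamma q\}.$$
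Let a bar denote truncation of all entries at $g+1$, and put
$$U(\omega)=\{\overline{u_\omega(c)}\mid0\le c<q\}.$$
The number of possible sets $U(\omega)$ is bounded independently of $q$. So $U(\omega_j)=U(\omega_{j'})$ for some $j<j'$. Put $q=q_j$ and $k=q_{j'}/q_j$.

Since $\A[qk,c+qd]=(\A[q,c])[k,d]$, there is a map $\Delta$ such that $\omega_{j'}(c+qd)=\Delta(\omega_j(c),d)$ for $0\le c<q$ and $0\le d<k$. Define $\omega^{(t)}$ on $\{0,\dots,qk^t-1\}$ by
$$\omega^{(0)}=\omega_j,\qquad\omega^{(t+1)}(c+qk^td)=\Delta(\omega^{(t)}(c),d).$$
Thus $\omega^{(1)}=\omega_{j'}$. Separating the top digits, we get
$$u_{\omega^{(t+1)}}(c+qk^td)=u_{\omega^{(t)}}(c)\,N_d,$$
where the entry of $N_d$ in row $(\mathbf w,\gamma)$ and column $(\mathbf w',\gamma')$ is
$$\#\{y\in\{0,\dots,k-1\}^h\mid\Delta(w_i,y_i)=w_i'\ \text{for all }i,\ L(y)+\gamma=d+k\gamma'\}.$$
The matrix $N_d$ does not depend on $t$, and $\overline{uN_d}$ depends only on $\bar u$. Hence $U(\omega^{(t+1)})$ is a fixed function of $U(\omega^{(t)})$. Therefore
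\begin{equation}\label{sameU}
U(\omega^{(t)})=U(\omega^{(0)})\quad\text{for all }t.
\end{equation}

Now let
$$\A^{(t)}=\{c+qk^tm\mid0\le c<qk^t,\ m\in\A_{j,\omega^{(t)}(c)}\},$$
so that $\A^{(0)}=\A$. We have $r_L(c+qk^tm,\A^{(t)})=u_{\omega^{(t)}}(c)\,v(m)$, where the column vector $v(m)$ has entries
$$\#\{y\in\A_{j,w_1}\times\cdots\times\A_{j,w_h}\mid L(y)+\gamma=m\}.$$
By \eqref{sameU}, there is $c'<q$ such that $r_L(c+qk^tm,\A^{(t)})$ and $r_L(c'+qm,\A)$ agree after truncation at $g+1$. It follows that
\begin{equation}\label{pumped}
r_L(n,\A^{(t)})\le g\ \text{ for all }n,\qquad r_L(n,\A^{(t)})\ge1\ \text{ for }n\ge n_0qk^t.
\end{equation}

Form the digit graph on $\{1,\dots,W\}$ with an edge labelled $d$ from $w$ to $\Delta(w,d)$. Keep only the vertices from which some $w$ with $\A_{j,w}\ne\varnothing$ can be reached. By \eqref{pumped}, $\A^{(t)}$ has at least $k^{t/h}$ elements below $(n_0+1)qk^t$. Each is determined by a residue modulo $q$, a path of length $t$ in this graph, and an integer $m\le n_0$. So some strongly connected component has growth rate at least $k^{1/h}$.

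Let $o$ be a vertex of this component, and choose $c$ with $\omega_j(c)=o$. Choose a path, of length $l$ and value $y$ say, from $o$ to a vertex $w$ such that $\A_{j,w}$ has an element $m$. Then
$$c+qD_t+qk^t(y+k^lm)\subseteq\A^{(t+l)}.$$
Hence $r_L(n,D_t)\le g$ for all $n$ and $t$. If some integer had two representations over $D_t$, then by \eqref{concat} some integer would have $2^s$ representations over $D_{st}$, for every $s$. So $L$ is injective on each $D_t^h$.
\end{proof}

\begin{lemma}\label{energy}
Let $\A$ be a $k$-automatic basis for $L$. If there is no admissible digit graph in base $k$, then $\sum_{n\le x}r_L(n,\A)^2\ge x^{1+\delta}$ for some $\delta>0$ and all large $x$.
\end{lemma}

\begin{proof}
Take as vertices the nonempty sections of $\A$ modulo powers of $k$, with an edge labelled $d$ from $S$ to $S[k,d]$ when the latter is nonempty. Distinct elements of $\A$ below $k^t$ give distinct paths of length $t$. Since $\A$ is a basis, some strongly connected component has $\lambda^h\ge k$. Let $o=\A[k^l,c]$ be one of its vertices, and let $m\in o$. Then
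\begin{equation}\label{inside}
c+k^l(D_t+k^tm)\subseteq\A\quad\text{for all }t.
\end{equation}

The component is not admissible, so $L(a)=L(a')$ for some $t_0$ and some $a\ne a'$ in $D_{t_0}^h$. Let $\mathcal E_t=\sum_nr_L(n,D_t)^2$. For $0\le j<s$, $y\in D_{jt_0}^h$ and $z\in D_{(s-j-1)t_0}^h$, the two vectors
$$y+k^{jt_0}a+k^{(j+1)t_0}z,\qquad y+k^{jt_0}a'+k^{(j+1)t_0}z$$
lie in $D_{st_0}^h$ and have the same image under $L$. Different triples $(j,y,z)$ give different pairs. So $\mathcal E_{st_0}\ge s\,c_0^{2h}k^{(s-1)t_0}$ by \eqref{PF}. Taking $s$ large, we find $t_1$ with $\mathcal E_{t_1}\ge2k^{t_1}$. By \eqref{concat}, $\mathcal E_{jt_1}\ge2^jk^{jt_1}$ for all $j$. Together with \eqref{inside}, this proves the lemma.
\end{proof}

In view of these lemmas, our task is to prove the following theorem.

\begin{theorem}\label{core}
If there is an admissible digit graph in base $k$, then $L$ tiles at every prime divisor of $k$.
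\end{theorem}

When two different sets of indices give the same sum of coefficients, as for $x_1+x_2$, there is clearly no admissible graph. The theorem is about the remaining forms.

To see the idea, suppose first that the graph has one vertex, with set of labels $D$ and $|D|^h=k$. Put $f_D(z)=\sum_{d\in D}z^d$ and
$$\phi(x)=\prod_{j\ge1}\frac{f_D(\e(x/k^j))}{|D|}.$$
Injectivity implies that
\begin{equation}\label{vanish}
\phi(b_1n)\cdots\phi(b_hn)=0\quad\text{for all integers }n\ne0.
\end{equation}
The infinite product can vanish only if one of its factors does. So $f_D$ has cyclotomic factors, and they can be counted by evaluating at $1$. The first step is the method of Kenyon \cite{Kenyon} and of Lagarias and Wang \cite{LW} for self-similar tiles. The count is the one behind condition (T1) of Coven and Meyerowitz \cite{CM}.

With several vertices, $\phi$ is given by an infinite product of matrices. Equation \eqref{vanish} still holds, but we can no longer trace a zero of $\phi$ back to a finite subproduct. To extract a polynomial identity, we need $\phi$ to vanish on a whole arithmetic progression. The difficulty is that the vanishing factor in \eqref{vanish} may depend on $n$ in an irregular way.

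Section 3 removes this difficulty. In Section 4 we deduce that $\phi$ vanishes on many progressions, and in Section 5 we show that it cannot vanish on too many. The two bounds are compared in Section 6. Section 7, which is independent of the others, proves Theorem \ref{just}.

\section{Zeros on arithmetic progressions}

By a \emph{transform} we mean an entire function $\hat\nu(x)=\int\e(xy)\,d\nu(y)$, where $\nu$ is a finite complex measure on $\mathbb R$ with compact support. A product of transforms is a transform. The uniqueness theorem for Fourier series gives the following fact, for any real $x_0$:
\begin{equation}\label{unique}
\text{if $\nu$ is carried by $[0,1)$ and $\hat\nu=0$ on $x_0+\Z$, then $\nu=0$.}
\end{equation}

\begin{proposition}\label{key}
Let $f_{i,w}$ $(1\le i\le h,\ 1\le w\le W)$ be transforms, and let $x_1,x_2,\dots$ be real numbers which are distinct modulo $1$. Let $c_{i,w}(m)\in\C$, and put
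$$F_{i,m}=\sum_{w}c_{i,w}(m)f_{i,w}.$$
Assume that, for every $m$, the product $F_{1,m}\cdots F_{h,m}$ vanishes on $x_m+\Z$. Then there are an index $i$ and an integer $q\ge1$ such that $F_{i,m}$ vanishes on $x_m+q\Z$ for infinitely many $m$.
\end{proposition}

We will read the hypothesis as the vanishing of a product in an integral domain. Let $\mathcal M$ be the field of meromorphic functions on $\C$, and let
$$\mathcal F=\bigcup_{q\ge1}\C\big(\e(x/q)\big)\subseteq\mathcal M.$$

\begin{lemma}\label{domain}
For every field extension $\mathcal K$ of $\mathcal F$, the ring $\mathcal M\otimes_{\mathcal F}\mathcal K$ is an integral domain.
\end{lemma}

\begin{proof}
In characteristic zero, this holds as soon as $\mathcal F$ is algebraically closed in $\mathcal M$, since the extension is then regular \cite[Chapter V, \S17]{Bourbaki}. Let $f\in\mathcal M$ be algebraic over $\C(\e(x/q))$. All the translates $f(x+qt)$, $t\in\Z$, are roots of one polynomial, so two of them coincide. Hence $f(x)=G(\e(x/q'))$ for a positive multiple $q'$ of $q$, where $G$ is meromorphic on $\C\setminus\{0\}$ and algebraic over $\C(z)$. An algebraic function grows at most like a power near $0$ and $\infty$. So $G$ is rational, and $f\in\mathcal F$.
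\end{proof}

Fix a nonprincipal ultrafilter on the set of indices $m$; ``almost all'' will refer to it. Let $\mathcal K$ be the field of complex sequences modulo equality for almost all $m$. For fixed $q$, the numbers $\e(x_m/q)$ are distinct. So a nonzero element of $\mathcal F$ has a zero or a pole at only finitely many $x_m$. Hence $a\mapsto(a(x_m))_m$ embeds $\mathcal F$ in $\mathcal K$.

\begin{lemma}\label{tensor}
Let $f_1,\dots,f_s$ be transforms and $c_1,\dots,c_s$ complex sequences. Put $F_m=\sum_jc_j(m)f_j$ and $\xi=\sum_jf_j\otimes c_j\in\mathcal M\otimes_{\mathcal F}\mathcal K$.
\begin{enumerate}
\item If $F_m$ vanishes on $x_m+\Z$ for all $m$, then $\xi=0$.
\item If $\xi=0$, then there is $q\geq 1$ such that $F_m$ vanishes on $x_m+q\Z$ for almost all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cut the measures defining the $f_j$ along the intervals $[a,a+1)$, $a\in\Z$, and translate the pieces to $[0,1)$. Let $\tau_1,\dots,\tau_{s'}$ be a basis of the complex vector space spanned by these finitely many measures. Then
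$$f_j(x)=\sum_lU_{lj}(\e(x))\,\hat\tau_l(x)$$
for some Laurent polynomials $U_{lj}$. Put $\beta_l(m)=\sum_jU_{lj}(\e(x_m))c_j(m)$. On $x_m+\Z$, the function $F_m$ agrees with the transform of $\sum_l\beta_l(m)\tau_l$. By \eqref{unique} this measure is zero, so all $\beta_l(m)$ are zero. Therefore $\xi=\sum_l\hat\tau_l\otimes\beta_l=0$.

(2) Choose among the $f_j$ a basis $g_1,\dots,g_{s'}$ of their span over $\mathcal F$. Write $f_j=\sum_la_{lj}g_l$, and let $q$ be a common integer period of the $a_{lj}\in\mathcal F$. The equation $\xi=0$ says that $\sum_ja_{lj}c_j=0$ in $\mathcal K$ for each $l$. So, for almost all $m$, no $a_{lj}$ has a pole at $x_m$ and $\sum_ja_{lj}(x_m)c_j(m)=0$ for each $l$. For these $m$ and all $t\in\Z$,
\[F_m(x_m+qt)=\sum_lg_l(x_m+qt)\sum_ja_{lj}(x_m)c_j(m)=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $\xi_i=\sum_wf_{i,w}\otimes c_{i,w}$. Expanding the product $F_{1,m}\cdots F_{h,m}$ and applying Lemma \ref{tensor}(1), we get $\xi_1\cdots\xi_h=0$. By Lemma \ref{domain}, some $\xi_i$ is zero. Now apply Lemma \ref{tensor}(2).
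\end{proof}

\section{The measure attached to a digit graph}

Consider an admissible digit graph in base $k$. Injectivity gives $|D_t|^h\le Bk^t$, so $\lambda^h=k$ by \eqref{PF}. Let $\ell$ be $h$ times the period of the graph. The paths of length $\ell$ between vertices in the cyclic class of $o$, labelled by their values, form an admissible digit graph in base $k^\ell$. Its adjacency matrix is primitive, and its growth rate $\lambda^\ell$ is an integer. Since $k$ and $k^\ell$ have the same prime divisors, we may replace the graph by this one.

The following assumptions and notation are in force until the end of the proof of Theorem \ref{core}.
\begin{itemize}
\item The graph has vertices $1,\dots,W$ and is primitive. Its growth rate $\lambda\geq 2$ is an integer, and $\lambda^h=k$.
\item $\eta$ and $\rho$ are positive rational left and right eigenvectors for $\lambda$, with $\sum_w\eta_w\rho_w=1$.
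\item $M_d$ is the matrix whose $(w,w')$ entry is $\rho_{w'}/(\lambda\rho_w)$ if there is an edge labelled $d$ from $w$ to $w'$, and $0$ otherwise.
\item $M(z)=\sum_dM_dz^d$, and $\mathbf 1$ is the column vector of ones.
\item $P_m(z)=M(z)M(z^k)\cdots M(z^{k^{m-1}})\mathbf 1$.
\item $p$ is a prime divisor of $k$, and $k=p^H\kappa$ with $p\nmid\kappa$. Thus $v_p(\lambda)=H/h$.
\end{itemize}

We use Parry's stationary Markov chain \cite{Parry}, in which each path of length $m$ from $w$ to $w'$ has probability $\eta_w\rho_{w'}\lambda^{-m}$. Take a random left-infinite path, with labels $\dots,d_{-2},d_{-1}$, and put
$$X=\sum_{j\ge1}d_{-j}k^{-j},\qquad\phi(x)=\E\,\e(xX).$$
Any given string of $m$ labels has probability $O(\lambda^{-m})$. So $X$ has no atoms, and $0\le X<1$ almost surely. Let $\sigma_w(E)$ be the probability that $X\in E$ and the path ends at $w$. Let $R(x)$ be the row vector $(\hat\sigma_w(x))_w$.

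Splitting off the last $m$ edges, we have
\begin{equation}\label{split}
k^mX=X'+y.
\end{equation}
Here $y$ is the value of the path formed by these edges, and $X'$ is defined from the rest of the path in the same way as $X$. Given the vertex where the path is cut, $X'$ and $y$ are independent. Hence
\begin{equation}\label{functional}
\phi(k^mx)=R(x)P_m(\e(x)),\qquad\phi(kn)=\phi(n)\ \text{ for }n\in\Z.
\end{equation}

\begin{lemma}\label{uniform}
We have $\phi(b_1n)\cdots\phi(b_hn)=0$ for all integers $n\ne0$.
\end{lemma}

\begin{proof}
By primitivity, there is $l$ such that any vertex can be joined to any vertex by a path of length $l$. Consider $h$-tuples of paths of length $m$ with prescribed first and last vertices. Adding fixed paths of length $l$ at both ends turns them into tuples of paths from $o$ to $o$. By admissibility, such a tuple, with values $y=(y_1,\dots,y_h)$, is determined by $L(y)$. So each integer equals $L(y)$ for at most $W^{2h}$ tuples of paths of length $m$. Each tuple has probability $O(\lambda^{-hm})=O(k^{-m})$.

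Let $Y=L(X_1,\dots,X_h)$, where the $X_i$ are independent copies of $X$. If $a\le k^mY\le a+1$, then $a-B\le L(y)\le a+1$ by \eqref{split}. So this event has probability $O(k^{-m})$, and $Y$ has a bounded density. By the Riemann--Lebesgue lemma, $\prod_i\phi(b_in)=\E\,\e(nY)$ tends to $0$ as $|n|\to\infty$. By \eqref{functional}, it does not change when the integer $n$ is replaced by $kn$. The lemma follows.
\end{proof}

\begin{definition}
An integer $s\ge0$ is \emph{free} if there are positive integers $u,c,f$ with $p\nmid uc$ such that
\begin{equation}\label{free}
\phi\big(up^s(c+p^ft)\big)=0\quad\text{for all }t\in\Z.
\end{equation}
\end{definition}

\begin{theorem}\label{lower}
For every $s\ge0$, at least one of the integers $s+v_p(b_i)$ is free.
\end{theorem}

\begin{proof}
For $m>s$, let $a_m$ be the largest divisor of $m!$ prime to $p$, and put $x_m=a_mp^{s-Hm}$. These numbers have distinct denominators greater than $1$. So they are distinct modulo $1$, and $k^m(x_m+t)$ is a nonzero integer for each $t\in\Z$. Let
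$$F_{i,m}(x)=R(b_ix)P_m(\e(b_ix_m)).$$
This is a linear combination of the transforms $\hat\sigma_w(b_ix)$. By \eqref{functional},
$$F_{i,m}(x_m+t)=\phi\big(b_ik^m(x_m+t)\big)\quad\text{for }t\in\Z.$$
By Lemma \ref{uniform}, Proposition \ref{key} applies. It gives $i$, $q$ and some $m>\max(s,q)$ such that
$$\phi\big(b_ik^m(x_m+qt)\big)=0\quad\text{for all }t\in\Z.$$
Write $b_i=p^vb'$ and $q=p^aq'$ with $p\nmid b'q'$. Then $q'\mid a_m$, and
$$b_ik^m(x_m+qt)=b'\kappa^mq'\,p^{s+v}\Big(\frac{a_m}{q'}+p^{Hm+a-s}t\Big).$$
So $s+v$ is free.
\end{proof}

\section{Counting cyclotomic factors}

This section is devoted to the opposite bound.

\begin{theorem}\label{upper}
The free integers lie in at most $H/h$ residue classes modulo $H$.
\end{theorem}

For $N\ge1$, define the polynomial
$$G_N(z)=\E\,z^{\lfloor NX\rfloor}.$$
Note that $G_N(1)=1$. We need one lemma on its zeros and one on its coefficients.

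\begin{lemma}\label{root}
If $n\in\Z$ and $\phi$ vanishes on $n+N\Z$, then $G_N(\e(n/N))=0$.
\end{lemma}

\begin{proof}
Define a complex measure on $[0,1)$ by
$$\nu(E)=\E\Big[\e\big(n\lfloor NX\rfloor/N\big)\,1_E(\{NX\})\Big],$$
where braces denote the fractional part. Then $\hat\nu(n/N+t)=\phi(n+Nt)=0$ for all $t\in\Z$. So $\nu=0$ by \eqref{unique}. Its total mass is $G_N(\e(n/N))$.
\end{proof}

\begin{lemma}\label{integral}
For each integer $u\ge1$ there is an integer $C\geq 1$ such that $C\lambda^mG_{uk^m}\in\Z[z]$ for all $m$.
\end{lemma}

\begin{proof}
For $0\le y\le1$, let $V(y)$ be the row vector $(\sigma_w([0,y)))_w$. We claim that $V(y)$ is rational if $y$ is. This is true for $V(1)=(\eta_w\rho_w)_w$. For $y<1$ and $d=\lfloor ky\rfloor$, equation \eqref{split} gives
\begin{equation}\label{recur}
V(y)=V(1)\sum_{d'<d}M_{d'}+V(\{ky\})M_d.
\end{equation}
Suppose that $y$ is periodic under $y\mapsto\{ky\}$. Iterating \eqref{recur}, we see that $V(y)(I-\Pi)$ is rational, where $\Pi$ is a nonempty product of matrices $M_d$. A product of $m$ such matrices has entries $O(\lambda^{-m})$. So $\Pi^t\to0$, the rational matrix $I-\Pi$ is invertible, and $V(y)$ is rational. Every rational $y<1$ is eventually periodic, so the claim follows from \eqref{recur}.

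By \eqref{split} again,
$$G_{uk^m}(z)=\sum_{a=0}^{u-1}z^a\Big(V\big(\tfrac{a+1}u\big)-V\big(\tfrac au\big)\Big)P_m(z^u).$$
The nonzero coefficients of the entries of $\lambda^mP_m$ are among the finitely many rational numbers $\rho_{w'}/\rho_w$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $s_1,\dots,s_J$ be free and distinct modulo $H$. In \eqref{free} we may increase $f$. We may also multiply $u$ by any positive integer prime to $p$, if we adjust $c$ modulo $p^f$. So assume that the same $u$ and $f$ serve for all of $s_1,\dots,s_J$.

Let $m$ be large, and put $N=uk^m$. Let $s$ be one of $s_1,\dots,s_J$, with $c$ as in \eqref{free}. Take any $l\ge0$ such that
$$j:=H(m-l)-s\ge f.$$
Choose $c'$ with $\kappa^{m-l}c'\equiv c\pmod{p^f}$, and put $n=k^lup^s\kappa^{m-l}c'$. Then
$$n+Nt=k^l\cdot up^s\kappa^{m-l}(c'+p^jt),\qquad \frac nN=\frac{c'}{p^j}.$$
By \eqref{functional} and \eqref{free}, $\phi$ vanishes on $n+N\Z$. By Lemma \ref{root}, $G_N$ vanishes at a primitive $p^j$-th root of unity.

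Different pairs $(s,l)$ give different $j$, and there are $Jm-O(1)$ such pairs. So the integer polynomial $C\lambda^mG_N$ of Lemma \ref{integral} is divisible in $\Z[z]$ by a product of $Jm-O(1)$ distinct cyclotomic polynomials $\Phi_{p^j}$ with $j\geq 1$. Since $\Phi_{p^j}(1)=p$, evaluating at $1$ gives
$$Jm-O(1)\le v_p(C\lambda^m)=\frac{Hm}h+O(1).$$
Letting $m\to\infty$, we get $J\le H/h$.
\end{proof}

\section{Proof of Theorems \ref{core}, \ref{main} and \ref{auto}}

\begin{proof}[Proof of Theorem \ref{core}]
Let $T\subseteq\Z/H\Z$ be the set of the classes $-s$, where $s$ is free. By Theorem \ref{lower}, the $h$ translates $v_p(b_i)+T$ cover $\Z/H\Z$. By Theorem \ref{upper}, $h|T|\le H$. So these translates form a partition, and $L$ tiles at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The necessity follows from Lemma \ref{pump} and Theorem \ref{core}. For the sufficiency, we check that T\'afula's basis has finite memory. If $q=p^{Hj}$, then $\mathcal D=(\mathcal D\cap[0,q))+q\mathcal D$. So each section of $c+d\mathcal D$ modulo $q$ is a union of some of the sets $\gamma+d\mathcal D$ with $0\le\gamma\le c+d$. Hence a finite union of sets $c+d\mathcal D$ has boundedly many sections modulo $p^{Hj}$.
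\end{proof}

\begin{proof}[Proof of Theorem \ref{auto}]
By Theorem \ref{core}, there is no admissible digit graph in base $k$. Apply Lemma \ref{energy}.
\end{proof}

\section{Proof of Theorem \ref{just}}

If the valuations do not tile, several variables have to share a digit position. This does no harm when the digits are vectors and each variable uses its own direction. In this section, implied constants depend only on $L$.

\begin{proof}[Proof of (1)]
Put $v_i=v_p(b_i)$ and $K=\max v_i$. Let $\mathbb F$ be a field with $p^f>K$ elements. Choose $\alpha_0,\alpha_1,\ldots\in\mathbb F$ such that any $K+1$ consecutive terms are distinct, and let
$$V_j=\mathbb F\cdot(1,\alpha_j,\dots,\alpha_j^{h-1})\subseteq\mathbb F^h.$$
For each $t$, the lines $V_{t-v_i}$ with $v_i\le t$ are independent, by Vandermonde's determinant. For $t\ge K$ they span $\mathbb F^h$.

Let $d=fh$, identify $\mathbb F^h$ with $\mathbb F_p^d$, and represent its elements by vectors in $\{0,\dots,p-1\}^d$. Let $m\ge K$ be least such that $Q=p^m$ satisfies $Q^d\ge N$. Then $Q^d=O(N)$. Put
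$$E=\Big\{\sum_{j<m}p^jx_j\ \Big|\ x_j\in V_j\Big\}\subseteq\Z^d\cap[0,Q)^d.$$
For $y\in E^h$, denote the digits of $y_i$ by $x_{i,j}$.

First, $L$ is injective on $E^h$. Indeed, suppose that $y\ne y'$, and let $t$ be the least value of $v_i+j$ for which $x_{i,j}\ne x'_{i,j}$. Modulo $p$, the vector $p^{-t}L(y-y')$ is a sum of elements of the independent lines $V_{t-v_i}$, not all zero. So it is nonzero.

Second, each $z\in p^K\Z^d$ is congruent modulo $Q$ to some $L(y)$ with $y\in E^h$. Start with all digits zero. For $t=K,\dots,m-1$ in turn, choose the $h$ digits $x_{i,t-v_i}$ so that $L(y)\equiv z\pmod{p^{t+1}}$. This is possible because the lines $V_{t-v_i}$ span.

Define $\psi:\Z^d\to\Z/N\Z$ by $\psi(z)=\sum_lz_lQ^{l-1}$. It maps the integer points of $[0,Q)^d$ onto $\Z/N\Z$, and it is $O(1)$-to-one on those of $[0,BQ)^d$. By the last paragraph, every integer point of $[0,Q)^d$ has the form $L(y)+z'-Qz''$ with $y\in E^h$, $z'\in[0,p^K)^d$ and $z''\in[0,B)^d$. Hence
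$$\Z/N\Z=\psi(L(E^h))+Z$$
for a set $Z$ with $|Z|=O(1)$. Fix integers $c_i$ with $\sum b_ic_i=1$, and let
$$S=\psi(E)+(c_1Z\cup\cdots\cup c_hZ).$$
Then $r_L(n,S)\ge1$ for all $n$. For the upper bound, there are $O(1)$ ways to choose the translate of $\psi(E)$ containing each variable. Then $\psi(L(y))$ is determined, so there are $O(1)$ choices of $L(y)$, and each determines $y$.
\end{proof}

\begin{proof}[Proof of (2)]
As in \cite{Ruzsa}, we use one finite basis at each scale. We keep the scales from interfering by dilating these bases at random. For $j\ge1$, choose a prime $p_j\in(2^j,2^{j+1})$ and a set $S_j\subseteq\Z/p_j\Z$ as in (1). Then $|S_j|=O(2^{j/h})$. Let $n_1$ be such that $L(\N^h)$ contains all integers $n\ge n_1$, and put $C_1=2B+n_1$. For nonzero residues $\theta_j$ modulo $p_j$, to be chosen, let
$$\A_j=\{a\mid p_j\le a<(4C_1+2)p_j,\ \ a\bmod p_j\in\theta_jS_j\},\qquad\A=\bigcup_j\A_j.$$

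Suppose that $C_1p_j\le n\le4C_1p_j$. Choose $a_i\in\A_j\cap[p_j,2p_j)$ with $L(a)\equiv n\pmod{p_j}$. The integer $(n-L(a))/p_j$ lies in $[n_1,4C_1]$, so it equals $L(t)$ with $0\le t_i\le4C_1$. Then $a+p_jt\in\A_j^h$ represents $n$. Since $p_{j+1}<4p_j$, the set $\A$ is a basis, whatever the $\theta_j$ are.

For $I\subseteq\{1,\dots,h\}$ and $\mathbf j=(j_i)_{i\in I}$, let $\mathcal E(\mathbf j)$ be the number of solutions of
\begin{equation}\label{cross}
\sum_{i\in I}b_i(a_i-a_i')=0,\qquad a_i,a_i'\in\A_{j_i}.
\end{equation}
By the Cauchy--Schwarz inequality, any other right-hand side gives at most $\mathcal E(\mathbf j)$ solutions. Put
$$\Sigma_I(j)=\sum_{\mathbf j\in\{1,\dots,j\}^I}\mathcal E(\mathbf j)^{1/2},\qquad\Sigma_\varnothing(j)=1.$$

Assume that $\theta_1,\dots,\theta_{j-1}$ have been chosen, and take $\theta_j$ uniformly at random. Let $\max j_i=j$, let $I_0=\{i\mid j_i=j\}$, and let $\mathbf j'$ be the restriction of $\mathbf j$ to $I\setminus I_0$. Parametrize $a\in\A_j$ by $\lfloor a/p_j\rfloor$ and by the element $s\in S_j$ with $a\equiv\theta_js$. Let $y=\sum_{i\in I_0}b_i(s_i-s_i')\in\Z/p_j\Z$.

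\textbf{Case 1:} $y=0$. Since $r_L(\cdot,S_j)$ is bounded, there are $O(2^{j|I_0|/h})$ such choices of the parameters indexed by $I_0$. Each gives at most $\mathcal E(\mathbf j')$ solutions.

\textbf{Case 2:} $y\ne0$. For fixed values of the parameters and of the remaining variables, \eqref{cross} holds for at most one $\theta_j$. So the expected number of these solutions is
$$O\Big(2^{-j}\prod_{i\in I}2^{2j_i/h}\Big)=O\Big(\prod_{i\in I}2^{j_i/h}\Big).$$

Now take square roots, use Jensen's inequality, and sum over $\mathbf j$. For nonempty $I$, we get
\begin{equation}\label{step}
\E\big[\Sigma_I(j)-\Sigma_I(j-1)\big]\ll2^{j|I|/(2h)}+\sum_{\varnothing\ne I_0\subseteq I}2^{j|I_0|/(2h)}\,\Sigma_{I\setminus I_0}(j-1).
\end{equation}
By Markov's inequality, we can fix $\theta_j$ so that each of these $2^h-1$ non-negative increments is at most $2^h$ times its expectation. Do this for $j=1,2,\dots$ in turn. Induction on $|I|$, using \eqref{step} and summing a geometric series, gives $\Sigma_I(j)=O(2^{j|I|/(2h)})$ for all $j$.

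The elements of $\A$ up to $2^j$ lie in $\A_1\cup\dots\cup\A_j$. By the triangle inequality,
\[\Big(\sum_{n\le2^j}r_L(n,\A)^2\Big)^{1/2}\le\Sigma_{\{1,\dots,h\}}(j)=O(2^{j/2}).\qedhere\]
\end{proof}

\section{Conjectures and Remarks}

We expect that Theorem \ref{main} gives the answer for arbitrary sets as well.

\smallskip
\textbf{Conjecture.} The form $L$ has a bounded basis if and only if it tiles at some prime.
\smallskip

This contains the Erd\H os--Tur\'an conjecture for every order. By Theorem \ref{just}, even for $x_1+2x_2+8x_3$, it cannot be proved by showing that the mean square is unbounded, or by finding an obstruction in cyclic groups.

Our proof does say something about all possible counterexamples. Suppose that $L$ tiles at no prime, and that $\A$ is a basis with $r_L(n,\A)\le g$. In Lemma \ref{pump} we needed only two moduli with the same set $U(\omega)$. Hence any chain $q_1\mid q_2\mid\cdots$ of distinct moduli has at most
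$$2^{(g+2)^{BW^h}}$$
terms modulo which $\A$ has exactly $W$ sections.

Finally, we do not know whether the hypothesis of Theorem \ref{just} can be dropped. The simplest forms that it leaves out are $x_1+x_2+x_3$, $x_1+x_2+2x_3$ and, among those with distinct subset sums, $x_1+2x_2+5x_3$.

\begin{thebibliography}{99}

\bibitem{AS} J.-P. Allouche, J. Shallit, Automatic Sequences: Theory, Applications, Generalizations, Cambridge University Press, 2003.

\bibitem{Bourbaki} N. Bourbaki, Algebra II, Chapters 4--7, Springer, 1990.

\bibitem{CR} J. Cilleruelo, J. Ru\'e, On a question of S\'ark\"ozy and S\'os for bilinear forms, Bull. Lond. Math. Soc. 41 (2009), 274--280.

\bibitem{CM} E. M. Coven, A. Meyerowitz, Tiling the integers with translates of one finite set, J. Algebra 212 (1999), 161--174.

\bibitem{ET} P. Erd\H os, P. Tur\'an, On a problem of Sidon in additive number theory, and on some related problems, J. London Math. Soc. 16 (1941), 212--215.

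\bibitem{Kenyon} R. Kenyon, Projecting the one-dimensional Sierpinski gasket, Israel J. Math. 97 (1997), 221--238.

\bibitem{KS} S. Z. Kiss, C. S\'andor, Unique representations of integers by linear forms, J. Combin. Theory Ser. A 213 (2025), Paper No. 106007.

\bibitem{LW} J. C. Lagarias, Y. Wang, Integral self-affine tiles in $\mathbb R^n$. I. Standard and nonstandard digit sets, J. London Math. Soc. 54 (1996), 161--179.

\bibitem{LM} Y. Li, L. Ma, A question of S\'arkozy and S\'os on representation functions, arXiv:1108.1920.

\bibitem{LindMarcus} D. Lind, B. Marcus, An Introduction to Symbolic Dynamics and Coding, Cambridge University Press, 1995.

\bibitem{Moser} L. Moser, An application of generating series, Math. Mag. 35 (1962), 37--38.

\bibitem{Parry} W. Parry, Intrinsic Markov chains, Trans. Amer. Math. Soc. 112 (1964), 55--66.

\bibitem{RS} J. Ru\'e, C. Spiegel, On a problem of S\'ark\"ozy and S\'os for multivariate linear forms, Rev. Mat. Iberoam. 36 (2020), 2107--2119.

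\bibitem{Ruzsa} I. Z. Ruzsa, A just basis, Monatsh. Math. 109 (1990), 145--151.

\bibitem{SS} A. S\'ark\"ozy, V. T. S\'os, On additive representation functions, The Mathematics of Paul Erd\H os I, Algorithms Combin. 13, Springer, 1997, 129--150.

\bibitem{Taf} C. T\'afula, Bounded asymptotic bases for linear forms, arXiv:2609.11848.

\end{thebibliography}
\end{document}
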